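\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm,tikz}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\defn}[1]{\textit{\textbf{#1}}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\unsat}{\operatorname{unsat}}
\newcommand{\loc}[2]{\langle #1,#2\rangle}

\title{Approximating the Flip Distance between\\ Non-crossing Spanning Trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \defn{flip distance} between two non-crossing spanning trees on $n$ points in general position is the least number of single-edge exchanges that lead from one to the other through non-crossing spanning trees. If each tree has $d$ edges that the other lacks, the distance is at least $d$. Computing it exactly was recently shown to be NP-hard.

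We prove that, for some constant $c>0$, it is NP-hard even to distinguish distance $d$ from distance at least $(1+c)d$. Hence there is no polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$, and it is NP-complete to decide whether a \defn{perfect} flip sequence, one of length $d$, exists. In the other direction, $5d/2$ flips always suffice, which gives a $5/2$-approximation algorithm. We also show that it is NP-hard to decide whether some minimum flip sequence leaves all common edges in place. For general point sets, these results answer two questions of Aichholzer et al.
\end{abstract}

\section{Introduction}

A \defn{flip} exchanges one edge of a non-crossing spanning tree of a planar point set for another edge, in such a way that a non-crossing spanning tree results. Any tree $T_I$ can be turned into any other tree $T_F$ by flips~\cite{AF}. This paper is about finding a short way to do so. Let $\dist(T_I,T_F)$ be the least number of flips needed, and let $d=|T_I\setminus T_F|$.

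Aichholzer et al.~\cite{source} posed three complexity questions (Questions 5--7 of their arXiv version). Is the distance NP-hard to compute? Can one test in polynomial time whether it equals the trivial lower bound $d$? Is it NP-hard to decide whether some minimum flip sequence keeps all edges of $T_I\cap T_F$? Bjerkevik, Dorfer, Kleist, Ueckerdt and Vogtenhuber~\cite{hard} answered the first: computing the distance is NP-hard, even in convex position. Their reduction starts from a planar version of Max-2SAT. That problem has an approximation scheme, so the reduction does not exclude one for the flip distance.

We settle the other two questions for general point sets, and show that the distance can be approximated within a constant factor but not arbitrarily well.

{\bf (1)} There is a constant $c>0$ for which it is NP-hard to distinguish $\dist(T_I,T_F)=d$ from $\dist(T_I,T_F)\ge(1+c)d$. So even when we are promised that $d$ flips suffice, finding a nearly optimal sequence is NP-hard. The reduction uses a linear number of points. Under the Exponential Time Hypothesis it therefore excludes running time $2^{o(n)}$, while exhaustive search takes time $2^{O(n)}$. See Section~\ref{sec:hard}.

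{\bf (2)} A sequence of at most $5d/2$ flips always exists and can be found in polynomial time. We know of no earlier bound linear in $d$ for general point sets. Some pairs of trees need $2d-1$ flips. See Section~\ref{sec:upper}.

{\bf (3)} It is NP-hard to decide whether some minimum flip sequence keeps all common edges. See Section~\ref{sec:happy}.

The obstacle to the first result is planarity. Every tree in a flip sequence is a plane graph, whereas formulas that are hard to approximate are far from planar. Putting a gadget at each crossing would use quadratically many flips and destroy the gap. We instead draw the variables as rows made of edges of $T_I$, and the clauses as columns made of edges of $T_F$. The rows are removed before the columns are built, so a row crosses a column at no cost. While a row is removed, connectivity forces it to insert certain edges of $T_F$ early. While a column is built, connectivity forces it to keep an edge of $T_I$ late. These choices conflict only at places that we select.

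The point sets in our reductions are not in convex position, and we do not resolve the convex versions of these problems.

\subsection{Background and Related Results}

Avis and Fukuda~\cite{AF} bounded the distance by $2n-4$. For points in convex position, the largest distance is at least $(11/7-o(1))n$~\cite{hard} and at most $5n/3-3$~\cite{BKUV}. Convex position also admits bounds in terms of $d$, because edges can be stored on the convex hull. Aichholzer et al.~\cite{source} proved an upper bound of $2d-\Omega(\log d)$. Bousquet, de Meyer, Pierron and Wesolek~\cite{BMPW} improved it to $1.96d$ and found pairs at distance $5d/3$. Our upper bound builds on the two-phase algorithm of~\cite{source}, which sweeps the plane and saves flips by choosing the better of two opposite directions. We apply these ideas to the components of $T_I\cap T_F$ instead of single points.

Minimum flip sequences lack the structure that was first conjectured for them. Aichholzer, Dorfer, Kramer, Rieck and Vogtenhuber showed that they may have to flip an edge more than twice~\cite{structure}, and that they may have to remove a common edge~\cite{happy}. Our lower bounds accordingly assume nothing about the sequence. They combine the precedence constraints imposed by crossings, as in the conflict graphs of~\cite{BKUV}, with the observation from~\cite{happy} that an obstruction at a few vertices needs an extra edge at one of those vertices. Section~\ref{sec:happy} also uses the idea of~\cite{happy} that removing a common edge can let two obstructions share one extra edge.

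For triangulations of a point set, the flip distance is NP-hard~\cite{LP,Pilz}, and Pilz~\cite{Pilz} proved it APX-hard. Dorfer~\cite{Dorfer} recently gave a proof of NP-hardness for convex position.

\subsection{Definitions and Terminology}

A point set is in \defn{general position} if no line contains three of its points. Edges are straight segments, and two edges \defn{cross} if their relative interiors meet. The edges of $T_I\setminus T_F$ are \defn{red}, those of $T_F\setminus T_I$ are \defn{blue}, and those of $T_I\cap T_F$ are \defn{happy}. There are $d$ red and $d$ blue edges.

In a flip sequence from $T_I$ to $T_F$, every blue edge is inserted at least once. A flip is \defn{surplus} unless it is the last insertion of some blue edge. Thus a sequence of length $d+k$ has exactly $k$ surplus flips. The sequence is \defn{perfect} if $k=0$. A flip is \defn{compatible} if the two exchanged edges do not cross.

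Our constructions use integer coordinates of polynomial size. They contain collinear points, but no point lies in the relative interior of an edge. To obtain general position, move the $k$-th point by $(\varepsilon k,\varepsilon k^2)$. The orientation determinant of any three points is then a quadratic polynomial in $\varepsilon$, with polynomially bounded integer coefficients and a non-zero leading coefficient. For a sufficiently small $\varepsilon=1/\mathrm{poly}(n)$, no such determinant vanishes and the same pairs of edges cross as before. This perturbation is understood from now on.

\section{Hardness of Approximation}\label{sec:hard}

\begin{theorem}\label{thm:gap}
There is a constant $c>0$ such that the following is NP-hard. Given two non-crossing spanning trees $T_I\ne T_F$ on a point set in general position, distinguish the case $\dist(T_I,T_F)=d$ from the case $\dist(T_I,T_F)\ge(1+c)d$.
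\end{theorem}

We first put formulas into a convenient form, and then build the trees and analyze their flip sequences.

\subsection{Alternating formulas}

All formulas are in conjunctive normal form, with non-empty clauses in which no variable appears twice. Let $\unsat(\varphi)$ be the least number of clauses of $\varphi$ that an assignment leaves false. We use the following consequence of the PCP theorem.

\begin{theorem}[{Feige~\cite[Proposition 2.1.2]{Feige}}]\label{thm:feige}
Consider formulas $\psi$ in which every clause has three literals and every variable appears in five clauses. For some $\delta>0$ it is NP-hard to distinguish $\unsat(\psi)=0$ from $\unsat(\psi)\ge\delta m_0$, where $m_0$ is the number of clauses.
\end{theorem}

A formula with ordered clauses $C_1,\dots,C_m$ is \defn{alternating} if every variable appears in exactly three clauses, and is negated in the second of them but not in the first or the third. The next lemma uses the standard cycle of implications~\cite{Tovey}. The only addition is the order of the clauses.

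\begin{lemma}\label{lem:alt}
Let $\psi$ be a formula in which every variable appears with both signs, and at most $B$ times. In polynomial time one can construct an alternating formula $\varphi$ with
\[
\unsat(\varphi)\le\unsat(\psi)\le B\cdot\unsat(\varphi).
\]
It has one variable and one new clause for each occurrence of a variable in $\psi$. The new clauses come first, and are followed by copies of the clauses of $\psi$ in their given order.
\end{lemma}

\begin{proof}
Replace the $k\ge2$ occurrences of a variable $x$ by new variables $x_1,\dots,x_k$. Add the clauses $I_s=(\neg x_s\vee x_{s+1})$, with indices modulo $k$. These clauses all hold exactly when $x_1=\dots=x_k$.

If the occurrence replaced by $x_s$ is positive, require $I_{s-1}$ to precede $I_s$. If it is negative, require the opposite. These requirements orient a cycle of length $k$. Both signs appear, so the orientation is acyclic and some order satisfies it. The three signs of $x_s$ now read $+,-,+$ or $-,+,-$. In the latter case, replace $x_s$ by its negation throughout.

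Giving all copies the value of the original variable proves the first inequality. For the second, take an assignment for $\varphi$, undo the negations, and give each $x$ the value of $x_1$. If a clause of $\psi$ is false, then either its copy is false or one of its variables has a false implication clause. Each false clause of $\varphi$ is blamed in this way at most $B$ times.
\end{proof}

\subsection{The two trees}\label{sec:construction}

Let $\varphi$ be an alternating formula with variables $x_1,\dots,x_\nu$ and clauses $C_1,\dots,C_m$. We work in the square $Q=[0,L]^2$, where $L=20(\max\{m,\nu\}+1)$. Whenever $x_i$ appears in $C_j$, let \defn{cell} $(i,j)$ be the axis-parallel square of side $10$ centered at $(20j,20i)$. Within this cell, $\loc{x}{y}$ denotes the point $(20j+x,20i+y)$. Each variable has a left, a middle and a right cell, and it is negated only in the middle one. See Figure~\ref{fig:cell}.

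\paragraph{The grid.}
The four corners of each cell are \defn{hubs}. Every hub has a red horizontal \defn{grid edge} going left to the next hub, or to the left side of $Q$ if there is none. It also has a blue vertical grid edge going down to the next hub, or to the bottom side of $Q$ if there is none.

\paragraph{The row of variable $x_i$.}
The row has four \defn{nodes}: $p_1=\loc{1}{-1}$ in the left cell, $p_2=\loc{1}{-1}$ and $p_3=\loc{3}{-2}$ in the middle cell, and $p_4=\loc{3}{-2}$ in the right cell. They form two \defn{groups}, $\{p_1,p_2\}$ and $\{p_3,p_4\}$.
\begin{itemize}
\item A red \defn{link} joins the two nodes of each group. A red \defn{lead} runs horizontally from the left node of each group to the left side of $Q$.
\item Each node $\loc{x}{y}$ has a blue \defn{option} to its \defn{tip} $\loc{x}{4}$, and a blue \defn{fallback} to the hub $\loc{5}{-5}$. Each tip has a red \defn{anchor} to the hub $\loc{5}{5}$.
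\item The \defn{clock} of the row is the point $(2,20i-3)$. It has a red \defn{bar} to $(L,20i-3)$ and a blue \defn{latch} to $(0,20i)$.
\end{itemize}

\paragraph{The column of clause $C_j$.}
The column has a node $\loc{-1}{1}$ in each cell $(i,j)$. These nodes form one group. The edges are named as in a row and have the opposite colors.
\begin{itemize}
\item Blue links join consecutive nodes. A blue lead runs vertically from the lowest node to the bottom side of $Q$.
\item Each node has a red option to its tip $\loc{4}{1}$, and a red fallback to the hub $\loc{-5}{5}$. Each tip has a blue anchor to the hub $\loc{5}{5}$.
\item The clock $(20j-3,2)$ has a blue bar to $(20j-3,L)$ and a red latch to $(20j,0)$.
\end{itemize}

\paragraph{The frame.}
Take the corners of $Q$ and all edge endpoints on its boundary. Join consecutive ones by happy edges, leaving out the edge from $(20m-3,L)$ to $(L,L)$. The resulting path is the \defn{frame}. Let $T_I$ consist of the frame and the red edges, and let $T_F$ consist of the frame and the blue edges.

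\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.52,font=\small]
\draw[red,thick] (-7,5)--(7,5) (-7,-5)--(7,-5) (-7,-1)--(1,-1)
 (-7,-2)--(7,-2) (-7,-3)--(7,-3) (-5,5)--(-1,1)--(4,1)
 (1,4)--(5,5) (3,4)--(5,5);
\draw[blue,thick,dashed] (-5,-6.5)--(-5,6) (5,-6.5)--(5,6)
 (-1,-6.5)--(-1,6) (-3,-6.5)--(-3,6) (1,4)--(1,-1)--(5,-5)
 (3,4)--(3,-2)--(5,-5) (4,1)--(5,5);
\foreach \x/\y in {-5/-5,-5/5,5/-5,5/5,1/-1,3/-2,1/4,3/4,-1/1,4/1}
 \fill (\x,\y) circle (4pt);
\node[left] at (-7,-1) {link $p_1p_2$};
\node[left] at (-7,-2) {lead of $\{p_3,p_4\}$};
\node[left] at (-7,-3) {bar of the row};
\node[right] at (7,-2) {link $p_3p_4$};
\node[below] at (-3,-6.5) {bar};
\node[below right] at (-1.8,-6.5) {link or lead};
\node[above right] at (1,-1) {$p_2$};
\node[above right] at (3,-2) {$p_3$};
\node[above right] at (-1,1) {$q$};
\end{tikzpicture}
\caption{A middle cell, with column node $q$. Red edges are solid and blue edges are dashed. A left cell has only the row node at height $-1$, and a right cell has only the one at height $-2$.}
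\label{fig:cell}
\end{figure}

Call the grid edges, links, leads and bars \defn{long}. Long red edges are horizontal and long blue edges are vertical.

\begin{observation}\label{obs:cross}
Every row's bar crosses every column's bar. Apart from crossings between a long red and a long blue edge, the crossings are exactly the following.
\begin{enumerate}
\item[(a)] The latch of a row or column crosses each of its leads.
\item[(b)] Every fallback crosses the bar of its own row or column. In a row, the fallbacks of $p_1$ and $p_2$ also cross the lead of $\{p_3,p_4\}$.
\item[(c)] In every cell, the option of the column crosses the one or two options of the row.
\end{enumerate}
\end{observation}

\begin{proof}
The latch of row $i$ lies in the rectangle $[0,2]\times[20i-3,20i]$. The only other edges meeting the interior of this rectangle are the two leads of the row. Columns are similar.

Options, fallbacks and anchors lie in cells, and the interior of cell $(i,j)$ meets only edges of row $i$ and column $j$. In local coordinates, the long edges there have $y\in\{-1,-2,-3\}$ or $x\in\{-1,-3\}$. The other red edges have $y\ge1$ and the other blue edges have $x\ge1$. The options of $p_3$ and $p_4$ pass to the right of $p_2$, where the link $p_1p_2$ ends. The fallback of $p_2$ passes through $\loc{2}{-2}$ and $\loc{3}{-3}$. It therefore crosses the lead at $p_3$, but neither the link nor the option at $p_3$. The anchors meet other edges only at endpoints. This leaves the crossings listed.
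\end{proof}

In particular, no two edges of the same color cross. In either tree, every hub has one grid edge leading left or down toward the frame. In $T_I$, each row group hangs from its lead and each row tip from its anchor. Each column node hangs from its fallback and carries its tip. In $T_F$ the same holds with rows and columns exchanged. The clocks are leaves of both trees. So $T_I$ and $T_F$ are non-crossing spanning trees.

The number $d$ equals the number of points off the frame. There are $12\nu$ hubs, $7\nu$ nodes, $7\nu$ tips and $\nu+m$ clocks. Hence
\begin{equation}\label{eq:size}
d=27\nu+m\qquad\text{and}\qquad n=O(\nu+m).
\end{equation}

\subsection{From a satisfying assignment to a perfect flip sequence}

\begin{lemma}\label{lem:yes}
If $\varphi$ is satisfiable, there is a perfect flip sequence from $T_I$ to $T_F$, and all its flips are compatible.
\end{lemma}

\begin{proof}
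Fix a satisfying assignment. In each column, \defn{select} one node whose cell holds a true literal. In the row of a true variable select $p_2$ and $p_3$, and in the row of a false variable select $p_1$ and $p_4$. Every group has one selected node. The selected row nodes lie in cells of false literals, so none shares a cell with a selected column node.

Perform the following steps, completing each in all rows or columns before starting the next. By Observation~\ref{obs:cross}, the edges mentioned as gone are the only ones that could cross the new edge.

\begin{enumerate}
\item For each unselected column node, replace its option by the anchor of its tip. The tip is a leaf, and anchors are uncrossed.
\item For each row group, replace the lead by the option of the selected node. The group now hangs from that node's tip. The column option in this cell was removed in Step~1.
\item In each row, replace the bar by the latch. The clock is a leaf, and the leads are gone.
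\item In each row group the unselected node is a leaf. Replace its link by its fallback. The selected node and its tip now hang from the anchor, which we replace by the fallback of the selected node. The bar and the leads are gone.
\item Process the hubs from bottom to top, replacing each hub's red grid edge by its blue one. At all times every hub has one such edge, so the hubs and the frame form a tree, from which the other points hang. The new edge crosses only long red edges below the hub, and all of these are gone.
\item In each column the selected node and its tip hang from the fallback. Replace that fallback by the anchor. The other nodes are leaves. In order of distance from the selected node, replace the fallback of each by its link toward the selected node. All long red edges are gone.
\item In each column, replace the latch by the bar. The clock is a leaf, and the fallbacks and all long red edges are gone.
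\item Each column group now hangs from the option of its selected node. Replace this option by the lead. The latch and all long red edges are gone.
\item For each unselected row node, replace the anchor of its tip by its option. The tip is a leaf, and all column options are gone.
\end{enumerate}

Every flip removes a red edge and inserts a blue edge that crosses no edge of the current tree. At the end all blue edges are present.
\end{proof}

\subsection{From a short flip sequence to a good assignment}

Now consider an arbitrary flip sequence $T_I=T_0,T_1,\dots,T_\ell=T_F$, in which flip $t$ turns $T_{t-1}$ into $T_t$. It may remove happy edges and insert any edges at all. \defn{Mark} both endpoints of every edge inserted by a surplus flip.

\begin{lemma}\label{lem:no}
At least $\unsat(\varphi)/3$ of the nodes and clocks are marked. Consequently,
\[
\dist(T_I,T_F)\ge d+\unsat(\varphi)/6.
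\]
\end{lemma}

\begin{proof}
Call a row or column \defn{clean} if its nodes and its clock are all unmarked. Let $e$ be a segment with an endpoint at an unmarked node or clock. It is not happy, and no surplus flip inserts it. If it is neither red nor blue, it never appears. If it is red, it is removed once and never returns. If it is blue, it is inserted once and stays. In the last two cases let $t(e)$ be the number of that flip. Such edges obey three rules.
\begin{itemize}
\item If a red edge $r$ crosses a blue edge $b$, then $t(r)\le t(b)$.
\item If $r$ and $b$ are the red and blue edges of an unmarked clock, then $t(b)\le t(r)$, since the clock is never isolated.
\item Different edges of the same color have different values of $t$.
\end{itemize}

Consider a group in a clean row. By these rules and Observation~\ref{obs:cross}, each of its fallbacks satisfies
\[
t(\text{lead})\le t(\text{latch})\le t(\text{bar})\le t(\text{fallback}).
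\]
The lead and the bar are both red, so $t(\text{lead})<t(\text{bar})$. The tree $T_{t(\text{lead})}$ thus contains neither the lead nor a fallback of the group. Some edge of this tree leaves the group, and it must be an option. Call a node of a clean row \defn{early} if $t(\text{option})<t(\text{bar})$. We have shown that every group of a clean row has an early node.

In a clean column, each fallback satisfies
\[
t(\text{fallback})\le t(\text{bar})\le t(\text{latch})\le t(\text{lead}),
\]
and $t(\text{bar})<t(\text{lead})$ because both edges are blue. The tree $T_{t(\text{lead})-1}$ contains neither the lead nor a fallback, so it still contains an option. Hence the column has a \defn{late} node, meaning one with $t(\text{option})>t(\text{bar})$.

No cell contains both an early row node $p$ and a late column node $q$. Otherwise, since the two bars cross,
\[
t(\text{option of }p)<t(\text{bar of the row})\le t(\text{bar of the column})<t(\text{option of }q).
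\]
This violates the first rule, as the red option of $q$ crosses the blue option of $p$.

Set $x_i$ to true exactly when its row is clean and has an early node in the middle cell. Let $C_j$ be a clause whose column is clean and whose variables all have clean rows. Let $(i,j)$ be the cell of a late node. If it is the middle cell of row $i$, then $x_i$ is false and appears negated in $C_j$. Otherwise the row node in this cell is not early, so the other node of its group is. That node lies in the middle cell. Then $x_i$ is true and appears positively in $C_j$. In both cases $C_j$ is satisfied.

Each node and each clock belongs to just one row or column. A row that is not clean affects three clauses, and such a column affects one. This proves the first assertion. The second follows because a surplus flip marks two points.
\end{proof}

The proof of the first assertion uses only the edges at the nodes and clocks. It remains valid when the construction is part of a larger instance whose trees have no further edges at these points.

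\subsection{Completing the reduction}

\begin{proof}[Proof of Theorem~\ref{thm:gap}]
Let $\psi$ be a formula as in Theorem~\ref{thm:feige}. While some variable appears with only one sign, delete the clauses that contain it. This does not change $\unsat(\psi)$. If no clause remains, output two trees that differ by one flip. Otherwise apply Lemma~\ref{lem:alt} with $B=5$ and construct $T_I$ and $T_F$.

We have $\nu\le3m_0$ and $m\le4m_0$, so $d\le85m_0$ by~\eqref{eq:size}. If $\psi$ is satisfiable, the distance is $d$ by Lemma~\ref{lem:yes}. If $\unsat(\psi)\ge\delta m_0$, then Lemmas~\ref{lem:alt} and~\ref{lem:no} give
\[
\dist(T_I,T_F)\ge d+\frac{\delta m_0}{30}\ge\Bigl(1+\frac{\delta}{2550}\Bigr)d.\qedhere
\]
\end{proof}

\begin{corollary}
For point sets in general position:
\begin{enumerate}
\item[(a)] The flip distance has no polynomial-time approximation scheme unless $\mathrm P=\mathrm{NP}$.
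\item[(b)] Deciding whether a perfect flip sequence exists is NP-complete.
\item[(c)] The problem in (b) has no $2^{o(n)}$-time algorithm unless the Exponential Time Hypothesis fails.
\end{enumerate}
The same statements hold when only compatible flips are allowed.
\end{corollary}

\begin{proof}
Parts (a) and (b) follow from Theorem~\ref{thm:gap}, and a perfect sequence is a certificate for membership in NP. The Exponential Time Hypothesis excludes running time $2^{o(m_0)}$ for 3SAT with $m_0$ clauses~\cite{IPZ}. Applied to any such formula, our reduction has $n=O(m_0)$ points, and a perfect sequence exists exactly when the formula is satisfiable. This gives (c). Finally, Lemma~\ref{lem:yes} uses only compatible flips, while Lemma~\ref{lem:no} allows all flips.
\end{proof}

There are only $2^{O(n)}$ non-crossing graphs on $n$ points~\cite{ACNS}, so breadth-first search computes the distance in time $2^{O(n)}$. Part (c) says that the order of this exponent is optimal.

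\section{An Upper Bound for General Point Sets}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For any two non-crossing spanning trees on a point set in general position, a flip sequence of length at most $5d/2$ can be found in polynomial time. In particular, the flip distance has a $5/2$-approximation algorithm.
\end{theorem}

It is convenient to work with connected graphs and to count only insertions.

\begin{lemma}\label{lem:relax}
Let $T_I=H_0,H_1,\dots,H_k=T_F$ be connected non-crossing spanning graphs, where each $H_i$ has at most one edge that is not in $H_{i-1}$. If such a new edge exists for $s$ values of $i$, then a flip sequence of length at most $s$ can be computed from these graphs in polynomial time.
\end{lemma}

\begin{proof}
We choose spanning trees $T_i\subseteq H_i$ backwards, starting from $T_k=T_F$. If $T_i\subseteq H_{i-1}$, put $T_{i-1}=T_i$. Otherwise $T_i$ contains the new edge $e$ of $H_i$. Then $T_i-e$ lies in the connected graph $H_{i-1}$, and one edge of $H_{i-1}$ completes it to a spanning tree $T_{i-1}$. This is one flip. Finally $T_0=T_I$, because $H_0$ is a tree.
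\end{proof}

\paragraph{Preparation.}
Choose the vertical direction so that the points $v_1,\dots,v_n$ have strictly increasing heights. The happy edges form a spanning forest with $d+1$ components. Add convex hull edges between different components until all hull vertices lie in one component, the \defn{root}. Let $F$ be the resulting forest and $h$ the number of edges added. The other $d-h$ components of $F$ are \defn{inner}.

Extend $T_I$ and $T_F$ to triangulations $\Delta_I$ and $\Delta_F$. Both contain $F$. An interior point has a higher and a lower neighbor in every triangulation. So for each inner component we can choose an \defn{up edge} in $\Delta_I$, joining its highest point to a higher point. We also choose a \defn{down edge} in $\Delta_F$, joining its lowest point to a lower point.

Only some of the up edges will be needed. Let $S$ be a non-empty set of inner components that is connected by the red edges among its members. Call $S$ a \defn{peak} if every red edge leaving $S$ ends below all points of $S$. The member containing the highest point of a peak is a \defn{summit}. Symmetrically, $S$ is a \defn{pit} if every red edge leaving it ends above all its points. The member containing the lowest point of a pit is a \defn{floor}.

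\begin{claim}\label{claim:summit}
No component is both a summit and a floor.
\end{claim}

\begin{proof}
Suppose that $K$ is the summit of a peak $S$ and the floor of a pit $S'$. If $S\not\subseteq S'$, some red edge joins a member of $S\cap S'$ to a member of $S\setminus S'$. This edge leaves $S'$, so it ends above all points of $K$. That is impossible, since $K$ contains the highest point of $S$. Thus $S\subseteq S'$, and by symmetry $S=S'$. As $S$ does not contain the root, some red edge leaves $S$. Its outer end would lie both above and below all points of $S$.
\end{proof}

After turning the plane upside down if necessary, and choosing the up and down edges accordingly, there are at most $(d-h)/2$ summits. They can be found in polynomial time. Indeed, a peak with lowest point $v_i$ is a component of the graph formed by $F$ and the red edges within $\{v_i,\dots,v_n\}$.

\paragraph{Algorithm.}
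For $1\le i\le n$, let $G_i$ consist of
\begin{itemize}
\item the forest $F$,
\item the red edges and the up edges of summits that have both ends in $\{v_i,\dots,v_n\}$, and
\item the down edges that have both ends in $\{v_1,\dots,v_i\}$.
\end{itemize}
Starting from $T_I$, insert the missing edges of $G_1$ one at a time. Pass through $G_2,\dots,G_n$. Then insert the missing blue edges one at a time, and delete all edges outside $T_F$. Apply Lemma~\ref{lem:relax} to this sequence of graphs.

\paragraph{Correctness.}
The graphs up to $G_1$ contain $T_I$ and lie in $\Delta_I$. Those from $G_n$ on lie in $\Delta_F$. Each $G_i$ is non-crossing: its edges of the second kind lie in $\Delta_I$, those of the third kind lie in $\Delta_F$, and the horizontal line through $v_i$ separates the two kinds. The only possible edge of $G_{i+1}\setminus G_i$ is the down edge at $v_{i+1}$. It remains to show that each $G_i$ is connected.

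A component of $F$ with a point in $\{v_1,\dots,v_i\}$ reaches the root by following down edges, since each of these leads to a component with a lower lowest point. Suppose that some component of $F$ is not connected to the root in $G_i$. Among all such components, let $K$ contain the highest point. Let $S$ be the set of components connected to $K$ by red edges within $\{v_i,\dots,v_n\}$.

No member of $S$ is connected to the root, so all points of $S$ lie above $v_i$. By the definition of $S$, every red edge leaving it ends below $v_i$. Thus $S$ is a peak with summit $K$, and the up edge of $K$ belongs to $G_i$. That edge leads to a component with a higher point, which is connected to the root by the choice of $K$. This is a contradiction.

\paragraph{Analysis.}
We insert at most $h$ hull edges, $(d-h)/2$ up edges, $d-h$ down edges and $d$ blue edges. The total is at most $5d/2$, which proves Theorem~\ref{thm:upper}. \qed

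\medskip
The coefficient $5/2$ cannot be replaced by anything below $2$.

\begin{observation}\label{obs:lower}
For every $d\ge1$ there are two trees with $|T_I\setminus T_F|=d$ and $\dist(T_I,T_F)\ge2d-1$.
\end{observation}

\begin{proof}
For $1\le i\le d$, take a red edge from $(0,i)$ to $(d+1,i)$ and a blue edge from $(i,0)$ to $(i,d+1)$. Join the left ends, the point $(0,d+1)$ and the top ends by one happy path. For each $i$, add the happy path through $(d+1,i)$, $(d+1+i,-i)$ and $(d+1-i,0)$. These paths are nested around the point $(d+1,0)$, and we obtain two non-crossing spanning trees. Every red edge crosses every blue edge. So no blue edge is inserted before the $d$-th flip, and $d-1$ more insertions must follow.
\end{proof}

\section{Keeping the Happy Edges}\label{sec:happy}

\begin{theorem}
Given two non-crossing spanning trees on a point set in general position, it is NP-hard to decide whether some minimum flip sequence removes no happy edge.
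\end{theorem}

The proof follows the plan of the counterexample in~\cite{happy}, with each of its four obstructions replaced by a copy of our construction.

\begin{proof}
Take a non-empty 3SAT formula in which every variable appears with both signs. Add a new variable $y$ to every clause, append the clause $(\neg y)$, and apply Lemma~\ref{lem:alt}. The resulting alternating formula $\varphi$ is satisfiable exactly when the original formula is. In any case, some assignment satisfies all its clauses except possibly the last one, $C_m$.

Take the instance of Section~\ref{sec:construction}, its translate by $(2L,0)$, and the mirror images of both in the line $y=L+1$. Add the points
\[
u=(-1,L+1),\qquad v=(3L+1,L+1),\qquad w=(3L+2,L).
\]
Add happy edges from $u$ to $(0,L)$ and to $(0,L+2)$, the happy edge from $(L,0)$ to $(2L,0)$, and its mirror image. These connect the four frames. Finally, add the happy edge $uv$, the red edge $vw$, and the blue edge $wz$, where $z=(3L,0)$. This gives two non-crossing spanning trees.

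If $\varphi$ is satisfiable, apply Lemma~\ref{lem:yes} in each copy and replace $vw$ by $wz$. This sequence is perfect, hence minimum, and it keeps all happy edges.

Suppose that $\varphi$ is unsatisfiable. By Lemma~\ref{lem:no} and the remark after it, every flip sequence marks a point inside each of the four squares. A segment joining inner points of two different squares crosses a frame or the edge $uv$. So a sequence that keeps all happy edges has at least four surplus flips. We show that three suffice otherwise.

First replace $uv$ by $wz$. In each copy, run the steps of Lemma~\ref{lem:yes} for an assignment satisfying $C_1,\dots,C_{m-1}$, with the following changes in the last column. No node is selected, so Step~1 removes all its options. In Step~6 the top node $q$ keeps its fallback, and the other nodes are linked toward $q$. Steps~7 and~8 are skipped. In each copy, only the bar and the lead of this column are now missing.

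Consider a lower copy and its mirror image, with top nodes $q$ and $q'$. The vertical segment $qq'$ passes through the gaps of the two frames. It crosses no present edge, since $uv$ and all long red edges are gone. Perform five flips:
\begin{enumerate}
\item Replace the fallback of $q$ by $qq'$. Both groups now hang from the fallback of $q'$.
\item In the lower copy, replace the latch by the bar.
\item Replace the fallback of $q'$ by the lead of the lower copy.
\item In the upper copy, replace the latch by the bar.
\item Replace $qq'$ by the lead of the upper copy.
\end{enumerate}
Only the first of these is surplus. Do the same for the other two copies, and finish by replacing $vw$ by $uv$. There are three surplus flips in all. Hence every minimum flip sequence removes a happy edge.
\end{proof}

\section{Conclusions and Open Questions}

For general point sets, the flip distance has a constant-factor approximation and, unless $\mathrm P=\mathrm{NP}$, no approximation scheme. Several problems remain.

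\begin{enumerate}
\item What is the best approximation ratio? Our constant $c$ is very small, so the interval between $1+c$ and $5/2$ is wide.
\item Can perfect flip sequences be recognized in polynomial time for points in convex position? Is there an approximation scheme in that case? Our rows and columns meet in cells in the interior of the point set, so the reduction does not apply.
\item What is the supremum of $\dist(T_I,T_F)/d$ in general position? By Theorem~\ref{thm:upper} and Observation~\ref{obs:lower}, it lies between $2$ and $5/2$.
\item Does Theorem~\ref{thm:gap} hold for rotations, where the exchanged edges must share an endpoint? The sequence of Lemma~\ref{lem:yes} uses flips that are not rotations.
\end{enumerate}

\end{document}
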